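\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\HJ}{H\!J}
\newcommand{\be}{\mathbf{e}}
\newcommand{\st}{{\star}}
\newcommand{\word}[2]{\langle #1 \mid #2 \rangle}

\title{Intervals in the Hales--Jewett Theorem:\\ Smaller Cubes and Larger Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kam\v{c}ev and Spiegel proved that, for even $r$ and large $n$, every $r$--colouring of $[3]^n$ has a monochromatic combinatorial line whose active coordinates form at most $r-1$ intervals. Their proof needs $n$ to be a tower whose height grows with $r$. We show that three exponentials suffice. We also treat larger alphabets, for which the known lower bound on the number of intervals was linear in $r$ and the known upper bound was doubly exponential or worse. For four letters we show that this number is $2^{(\log r)^{\Theta(1)}}$, and for $m \geq 4$ letters that it is at least $r^{cm\log r}$. The last bound answers a question of Conlon and Kam\v{c}ev.
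\end{abstract}

\section{Introduction}

We regard the elements of $[m]^n$ as \emph{words} over the alphabet $[m]=\{1,\dots,m\}$. Suppose that $\ell$ is a word over $[m]\cup\{\st\}$ with at least one $\st$. The positions of the stars are its \emph{active coordinates}, and $\ell[\alpha]$ is the result of writing the letter $\alpha$ in all of them. The words $\ell[1],\dots,\ell[m]$ are the \emph{points} of a \emph{combinatorial line}, which we identify with $\ell$.

\begin{theorem}[Hales--Jewett~\cite{HJ63}]
Given $m$ and $r$, if $n$ is large enough, then every $r$--colouring of $[m]^n$ makes some combinatorial line monochromatic.
\end{theorem}

Write $\HJ(m,r)$ for the least $n$ with this property. A line is \emph{$q$--fold} if its active coordinates form a union of at most $q$ intervals, and $\mI(m,r)$ denotes the least $q$ for which the theorem remains true when only $q$--fold lines are allowed. The proof of Shelah~\cite{Sh88} gives $\mI(m,r)\leq \HJ(m-1,r)$ and in particular $\mI(3,r)\leq r$. Conlon and Kam\v{c}ev~\cite{CK18} showed that $\mI(3,r)=r$ for odd $r$. For even $r$ the value is $r-1$, as Leader and R\"aty~\cite{LR18} proved for $r=2$ and Kam\v{c}ev and Spiegel~\cite{KS22} proved in general.

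The number of intervals in the theorem of Kam\v{c}ev and Spiegel is thus optimal. They asked about the two remaining parameters, the dimension and the size of the alphabet. We make progress on both.

Conlon~\cite{Co18} showed that $\HJ(3,r)\leq 2^{2^{O(r)}}$, which Mouhib~\cite{Mo26b} recently sharpened to $\HJ(3,r)<r^{2^r}$. These arguments produce $r$--fold lines. Saving the last interval has been far more expensive: the proof in~\cite{KS22} repeatedly applies Ramsey's theorem to hypergraphs of uniformity linear in $r$, so its dimension is a tower whose height tends to infinity with $r$. For $r=2$ the optimal dimension has been computed to be $5$~\cite{Mo26a}, but we know of no better general bound. Our first result gives a bound of fixed height. Logarithms are to base $2$ throughout.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, if $r\geq 2$ is even and
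\[
 n\geq 2^{2^{2^{Cr^3\log r}}},
\]
then every $r$--colouring of $[3]^n$ contains a monochromatic $(r-1)$--fold line.
\end{theorem}

For $m\geq4$, the lower bounds on $\mI(m,r)$ in~\cite{CK18,KS22} do not exceed $r$. Conlon and Kam\v{c}ev asked whether there are $m\geq4$, $r\geq2$ and $c>1$ with $\mI(m,r)>cr$. The upper bounds that we know of all come from Shelah's argument, and as functions of $r$ they are doubly exponential for $m=4$ and of tower type for $m=5$. Our second result improves both sides.

\begin{theorem}\label{thm:large}
There are absolute constants $c,C>0$ such that for every $r\geq2$,
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] $\mI(m,r)\geq 2^{cm(\log r)^2}$ for all $m\geq4$,
\item[(ii)] $\mI(4,r)\leq 2^{C(\log r)^{600}}$,
\item[(iii)] $\mI(5,r)\leq 2^{2^{2^{Cr}}}$.
\end{enumerate}
\end{theorem}

So the fourth letter changes the growth in $r$ from linear to quasipolynomial. The exponent $600$ is inherited from the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS}.

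Let us explain the proof of Theorem~\ref{thm:main}. A \emph{run} of a word is a maximal interval on which it is constant, and its \emph{contraction} retains one letter from each run. The proofs in~\cite{LR18,KS22} begin by passing to a subcube on which colours depend only on contractions. This step causes the tower, and we avoid it. Instead we use Conlon's density argument twice to build two counters, which we call ladders. If no $(r-1)$--fold line is monochromatic, then the colours obtained by appending the two counters to a short word form a Latin square of order $r$. Comparing the squares of words with at most five runs then shows that $r$ is odd. The Latin structure and the final appeal to parity go back to~\cite{KS22}, and a comparison of words with at most five runs settles the case $r=2$ in~\cite{LR18}. What is new is that two ladders and one further interval suffice for every $r$, and that the comparison needs only a monochromatic triangle in a complete graph with $r^3$ edge colours.

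For Theorem~\ref{thm:large} we show that counting intervals over $m$ letters is equivalent to counting active coordinates over $m-1$ letters, up to replacing $r$ by $r^m$. We then show that for three letters the latter problem is a problem about corners in the plane.

\medskip
\noindent{\bf Outline.} Section~\ref{sec:main} proves Theorem~\ref{thm:main} through two reductions followed by a parity argument. Section~\ref{sec:large} proves Theorem~\ref{thm:large}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $r\geq2$. In $\ZZ_r^2$ put $\be_2=(1,0)$ and $\be_3=(0,1)$, where the indices refer to the letters $2$ and $3$. \emph{Rows} are the cosets of $\ZZ_r\be_2$ and \emph{columns} are the cosets of $\ZZ_r\be_3$. A \emph{transversal} is a set with exactly one point in each row and each column, so there are $r!$ transversals. Call a triple $(X_1,X_2,X_3)$ of transversals \emph{separated} if there are no $P\in\ZZ_r^2$ and integers $a,b\geq0$ with
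\begin{equation}\label{eq:sep}
 a+b\leq r-2,\qquad P\in X_1,\qquad P+a\be_2\in X_2,\qquad P+b\be_3\in X_3 .
\end{equation}
This property is preserved when all three sets are translated by the same vector. For $W\subseteq[3]^k$, a \emph{separated system} on $W$ is a family of transversals $(X_w)_{w\in W}$ such that $(X_{\ell[1]},X_{\ell[2]},X_{\ell[3]})$ is separated for every $1$--fold line $\ell$ whose points lie in $W$.

We first turn a colouring without monochromatic $(r-1)$--fold lines into a separated system. From this system we extract two transversals, and we then show that they can only exist for odd $r$. Powers of a symbol denote repetition, and $w[\alpha]=w$ if $w$ has no star.

\subsection{The reduction to separated systems}

Let $\{\alpha,\beta\}=\{2,3\}$. An \emph{$\alpha$--ladder} of length $L$ and width $n$ is a sequence $\Lambda=(\lambda_1,\dots,\lambda_L)$ of words, each of the form $1^p\st^{p'-p}\beta^{n-p'}$ for some $1\leq p<p'\leq n$. For $0\leq i\leq j\leq L$ let
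\[
 \Lambda(i,j)=\lambda_1[\alpha]\cdots\lambda_i[\alpha]\;\lambda_{i+1}\cdots\lambda_j\;\lambda_{j+1}[1]\cdots\lambda_L[1]
 \qquad\text{and}\qquad \Lambda(i)=\Lambda(i,i).
\]
The stars of $\Lambda(i,j)$ form $j-i$ intervals, and
\begin{equation}\label{eq:ladder}
 \Lambda(i,j)[1]=\Lambda(i),\qquad \Lambda(i,j)[\alpha]=\Lambda(j).
\end{equation}
The ladder is \emph{adapted} to a colouring $\psi$ of $[3]^{Ln}$ if $\psi(\Lambda(i,j)[\beta])=\psi(\Lambda(i))$ whenever $i\leq j$. The next lemma is the argument of Conlon~\cite{Co18}, which builds on Graham and Solymosi~\cite{GS06}, with the length made independent of the number of colours. It matters for us that the width is polynomial in the number of colours when $L$ is fixed.

\begin{lemma}\label{lem:ladder}
Let $R\geq2$ and $n=(2R^2)^{2^L}$. Every $R$--colouring $\psi$ of $[3]^{Ln}$ has an adapted $\alpha$--ladder of length $L$ and width $n$.
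\end{lemma}

\begin{proof}
For a tuple $\omega$ with entries in $[n]$, let $t(\omega)$ be the concatenation of the words $1^p\beta^{n-p}$ as $p$ runs through the entries of $\omega$. For $i=0,\dots,L$ we construct $\lambda_1,\dots,\lambda_i$, colours $c_0,\dots,c_i$ and a set $S_i\subseteq[n]^{L-i}$ of density $\delta_i\geq 2R(2R^2)^{-2^i}$ such that
\begin{equation}\label{eq:inv}
 \psi\big(\lambda_1[\alpha]\cdots\lambda_h[\alpha]\;\lambda_{h+1}[\gamma_{h+1}]\cdots\lambda_i[\gamma_i]\;t(\omega)\big)=c_h
\end{equation}
for all $0\leq h\leq i$, all $\gamma_{h+1},\dots,\gamma_i\in\{1,\beta\}$ and all $\omega\in S_i$. We take $S_0$ to be a largest colour class of $\omega\mapsto\psi(t(\omega))$ and $c_0$ to be its colour.

Suppose that $S_i$ is given and $i<L$. For $\omega\in[n]^{L-i-1}$ let $d(\omega)$ count the $p$ with $(p,\omega)\in S_i$. The mean of $d$ is $\delta_in\geq2$, so by convexity the mean of $d(d-1)$ is at least $\delta_i^2n^2/2$. Hence there are $p<p'$ for which
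\[
 S=\{\omega : (p,\omega)\in S_i\text{ and }(p',\omega)\in S_i\}
\]
has density at least $\delta_i^2/2$. Put $\lambda_{i+1}=1^p\st^{p'-p}\beta^{n-p'}$. As $\lambda_{i+1}[1]=t(p')$ and $\lambda_{i+1}[\beta]=t(p)$, equation~\eqref{eq:inv} holds at stage $i+1$ for all $h\leq i$ and $\omega\in S$. To obtain it for $h=i+1$, let $S_{i+1}$ be a largest subset of $S$ on which $\psi(\lambda_1[\alpha]\cdots\lambda_{i+1}[\alpha]\,t(\omega))$ takes a single value $c_{i+1}$. Then $\delta_{i+1}\geq\delta_i^2/(2R)$, as required.

At the end $S_L$ has positive density, so it contains the empty tuple. By~\eqref{eq:inv}, both $\Lambda(h,j)[\beta]$ and $\Lambda(h)$ have colour $c_h$ for all $h\leq j$.
\end{proof}

\begin{proposition}\label{prop:system}
For every non-empty $W\subseteq[3]^k$ there is an integer
\[
 N\leq k+2^{2^{|W|2^{O(r)}}}
\]
such that, if some $r$--colouring of $[3]^N$ has no monochromatic $(r-1)$--fold line, then there is a separated system on $W$. The implied constant is absolute.
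\end{proposition}

\begin{proof}
Let $L=2r$, $R_1=r^{|W|(L+1)}$ and $n_1=(2R_1^2)^{2^L}$. Let $U\subseteq[3]^{Ln_1}$ consist of all concatenations of $L$ words of the form $1^p2^{p'-p}3^{n_1-p'}$ with $1\leq p\leq p'\leq n_1$. Put
\[
 R_2=r^{|W||U|},\qquad n_2=(2R_2^2)^{2^L},\qquad N=k+Ln_1+Ln_2 .
\]
We have $|U|\leq n_1^{2L}\leq 2^{|W|2^{O(r)}}$ and therefore $\log n_2=2^L(1+2|W||U|\log r)\leq 2^{|W|2^{O(r)}}$. This gives the stated bound on $N$.

Let $\chi$ be a colouring as in the statement. By Lemma~\ref{lem:ladder} there is a $3$--ladder $\Gamma$ of length $L$ and width $n_2$ adapted to the $R_2$--colouring
\[
 v\mapsto\big(\chi(w\,u\,v)\big)_{w\in W,\;u\in U}.
\]
Having fixed $\Gamma$, we choose a $2$--ladder $\Lambda$ of length $L$ and width $n_1$ adapted to the $R_1$--colouring
\[
 u\mapsto\big(\chi(w\,u\,\Gamma(z))\big)_{w\in W,\;0\leq z\leq L}.
\]
Note that $\Lambda(y)\in U$ for all $y$. Define $F_w(y,z)=\chi(w\,\Lambda(y)\,\Gamma(z))$ for $w\in W$ and $0\leq y,z\leq L$.

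Let $\ell$ be either a word of $W$ or a line with all points in $W$, and consider
\[
 \ell^+=\ell\;\Lambda(y,y+a)\;\Gamma(z,z+b),
\]
where $a,b\geq0$ and $y+a,z+b\leq L$. By~\eqref{eq:ladder}, the colours of $\ell^+[1]$, $\ell^+[2]$ and $\ell^+[3]$ are
\begin{equation}\label{eq:three}
 F_{\ell[1]}(y,z),\qquad F_{\ell[2]}(y+a,z),\qquad F_{\ell[3]}(y,z+b),
\end{equation}
respectively. The second of these uses that $\Gamma$ is adapted, and the third that $\Lambda$ is adapted.

First take $\ell=w\in W$, $b=0$ and $1\leq a\leq r-1$. Then $\ell^+$ is an $(r-1)$--fold line, so $F_w(y,z)\neq F_w(y+a,z)$. For fixed $z$, any $r$ consecutive values of $y$ therefore receive all $r$ colours, which forces $F_w$ to be $r$--periodic in $y$. The same holds with the variables exchanged. Hence $F_w$ defines a Latin square on $\ZZ_r^2$. Fix one colour, and let $X_w$ be the transversal on which $F_w$ takes it.

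Now let $\ell$ be a $1$--fold line with points in $W$, let $0\leq y,z<r$ and let $a+b\leq r-2$. Again $\ell^+$ is an $(r-1)$--fold line, so the three colours in~\eqref{eq:three} are not all equal. This rules out~\eqref{eq:sep} for the triple $(X_{\ell[1]},X_{\ell[2]},X_{\ell[3]})$.
\end{proof}

\subsection{The reduction to two transversals}

From now on, let
\begin{equation}\label{eq:kW}
 k=3\cdot r!\cdot(r^3)!+2\qquad\text{and}\qquad W=\{w\in[3]^k : w\text{ has at most five runs}\}.
\end{equation}
Given symbols $\pi_1,\dots,\pi_{t+1}$ and integers $0=p_0<p_1<\dots<p_t<p_{t+1}=k$, we denote by $\word{\pi_1\cdots\pi_{t+1}}{p_1,\dots,p_t}$ the word that has $\pi_j$ in positions $p_{j-1}+1,\dots,p_j$.

\begin{example}
The line $\word{1\st13}{2,4,5}$ is $11\st\st13\cdots3$. Its points are $\word{13}{5}$, $\word{1213}{2,4,5}$ and $\word{1313}{2,4,5}$.
\end{example}

\begin{lemma}\label{lem:shift}
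Let $(X_1,X_2,X_3)$ be separated and $\{\alpha,\beta\}=\{2,3\}$. If $P\in X_1\cap X_\beta$, then $P-\be_\alpha\in X_\alpha$.
\end{lemma}

\begin{proof}
The transversal $X_\alpha$ contains $P+j\be_\alpha$ for some $0\leq j\leq r-1$. Any $j\leq r-2$ would give a solution of~\eqref{eq:sep}.
\end{proof}

\begin{proposition}\label{prop:pair}
If there is a separated system on $W$, then there are transversals $X$ and $Y$ such that both $(X,\,Y-\be_2,\,Y-\be_3)$ and $(Y,X,X)$ are separated.
\end{proposition}

\begin{proof}
Let $(X_w)_{w\in W}$ be the system. By the pigeonhole principle there are a transversal $X$ and a set $T\subseteq[k-1]$ of size $3(r^3)!+1$ such that $X_{\word{13}{p}}=X$ for all $p\in T$. Lemma~\ref{lem:shift}, applied to the line $\word{1\st3}{p,p'}$ and to each point of $X$, shows that
\begin{equation}\label{eq:123}
 X_{\word{123}{p,p'}}=X-\be_2\qquad\text{for all }p<p'\text{ in }T.
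\end{equation}
Let $s=\max T$ and $T'=T\setminus\{s\}$. For $p<p'$ in $T'$ define the transversals
\[
 Y_{pp'}=X_{\word{1213}{p,p',s}}+\be_2\qquad\text{and}\qquad Z_{pp'}=X_{\word{1313}{p,p',s}}+\be_3 .
\]

\begin{claim}\label{claim:equal}
There are $p<p'$ in $T'$ with $Y_{pp'}=Z_{pp'}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:equal}]
Suppose not. For every pair $p<p'$ we can then choose distinct points $P\in Y_{pp'}$ and $Q\in Z_{pp'}$ in a common row, and we colour the pair by $(P,Q)$. This uses at most $r^3$ colours. The $t$--colour Ramsey number of the triangle is at most $3\cdot t!$ and $|T'|=3(r^3)!$, so there are $p<p'<p''$ whose three pairs have the same colour $(P,Q)$.

Let $w=\word{13213}{p,p',p'',s}$. The points of the line $\word{1\st213}{p,p',p'',s}$ are, in order,
\[
 \word{1213}{p',p'',s},\qquad \word{1213}{p,p'',s},\qquad w.
\]
The transversals of the first two contain $P-\be_2$, so $P-\be_2-\be_3\in X_w$ by Lemma~\ref{lem:shift}. The points of $\word{13\st13}{p,p',p'',s}$ are
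\[
 \word{1313}{p,p',s},\qquad w,\qquad \word{1313}{p,p'',s}.
\]
The transversals of the first and the last contain $Q-\be_3$, so $Q-\be_2-\be_3\in X_w$. Thus $X_w$ has two points in one row, a contradiction.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

Fix such a pair and put $Y=Y_{pp'}=Z_{pp'}$. The line $\word{1\st13}{p,p',s}$ shows that $(X,\,Y-\be_2,\,Y-\be_3)$ is separated. The line $\word{12\st3}{p,p',s}$ has the points
\[
 \word{1213}{p,p',s},\qquad\word{123}{p,s},\qquad\word{123}{p,p'}.
\]
By~\eqref{eq:123}, the triple $(Y-\be_2,\,X-\be_2,\,X-\be_2)$ is separated, and hence so is $(Y,X,X)$.
\end{proof}

\subsection{The parity of $r$}

\begin{proposition}\label{prop:parity}
If $X$ and $Y$ are transversals such that $(X,\,Y-\be_2,\,Y-\be_3)$ and $(Y,X,X)$ are separated, then $r$ is odd.
\end{proposition}

\begin{proof}
Define $H,V\colon\ZZ_r\to\{1,\dots,r\}$ by requiring that
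\[
 (y+H(z),z)\in Y\quad\text{and}\quad(y,z+V(y))\in Y\qquad\text{for all }(y,z)\in X.
\]
For $P=(y,z)\in X$, the membership conditions in~\eqref{eq:sep} hold for the first triple with $a=H(z)-1$ and $b=V(y)-1$. For $P=(y,z)\in Y$, they hold for the second triple with $a=r-H(z)$ and $b=r-V(y)$. In both cases we must have $a+b\geq r-1$. Therefore
\[
 H(z)+V(y)\geq r+1\ \text{ on }X\qquad\text{and}\qquad H(z)+V(y)\leq r+1\ \text{ on }Y.
\]
The sum of $H(z)+V(y)$ over the points of a transversal does not depend on the transversal. It follows that $H(z)+V(y)=r+1$ at every point of $X\cup Y$.

Pick $(y,z)\in X$ and let $h=H(z)$ and $v=V(y)$, so that $h+v=r+1$. Since $(y,z+v)\in Y$, we have $H(z+v)=h$. Hence $(y-h,z+v)\in X$, which in turn gives $V(y-h)=v$. Repeating this step, we find that $(y-jh,z+jv)\in X$ for all $j\geq0$.

If $r$ were even, exactly one of $h$ and $v$ would be even. The point with $j=r/2$ would then differ from $(y,z)$ in exactly one coordinate, which is impossible in a transversal.
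\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $k$ and $W$ as in~\eqref{eq:kW}, we have $|W|\leq 3^5k^4=2^{O(r^3\log r)}$. The number $N$ of Proposition~\ref{prop:system} is thus at most the bound in the theorem, for a suitable $C$. If some $r$--colouring of $[3]^N$ had no monochromatic $(r-1)$--fold line, then $r$ would be odd by Propositions~\ref{prop:system}, \ref{prop:pair} and~\ref{prop:parity}. For $n>N$ we fix the last $n-N$ letters arbitrarily.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Let $\mA(m,r)$ be the least $q$ such that, for large $n$, every $r$--colouring of $[m]^n$ has a monochromatic line with at most $q$ active coordinates. Clearly $\mA(m,r)\leq\HJ(m,r)$. If $q<\mA(m,r)$, then colourings avoiding such lines exist in every dimension, since we may fix surplus letters. This parameter was studied by Mouhib~\cite{Mo26a,Mo26b}, in whose notation it is $\kappa_{\mathrm{all}}(m,r)+1$.

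\subsection{The reduction to active coordinates}

The first inequality below is implicit in~\cite{Sh88}. The other two provide converses.

\begin{proposition}\label{prop:sandwich}
For $m\geq4$ and $r\geq2$ we have
\[
 \mI(m,r)\leq\mA(m-1,r)\leq\mI(m,r^m)\qquad\text{and}\qquad\mA(\lfloor m/2\rfloor,r)\leq\mI(m,r).
\]
\end{proposition}

\begin{proof}
Let $q=\mA(m-1,r)$, let $n$ be a dimension witnessing this, and $r$--colour $[m]^N$ for large $N$. A word is determined by its contraction and the set of positions at which its runs end. As in~\cite{LR18,KS22}, we apply Ramsey's theorem to these sets, once for each contraction of length at most $3n$. This gives a partition of $[N]$ into $3n$ intervals such that the colour of a word which is constant on each of them depends only on its contraction. Identify these words with $[m]^{3n}$.

For a word $w$ of length $n$, let $w'$ arise by replacing each symbol $x$ with the three symbols $1\,x\,m$. Give $w\in[m-1]^n$ the colour of $w'$, and let $\ell$ be a monochromatic line with at most $q$ active coordinates. The words $\ell'[m]$ and $\ell'[1]$ have the same contraction. Hence $\ell'$ is a monochromatic $q$--fold line in $[m]^N$, which proves the first inequality.

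In the rest of the proof, every word $w=w_1\cdots w_n$ is given an auxiliary letter $w_0=1$.

For the second inequality, let $1\leq q<\mA(m-1,r)$. For each $a\in[m]$ choose an $r$--colouring $\psi_a$ of all finite words over $[m]\setminus\{a\}$ under which no line with at most $q$ active coordinates is monochromatic. Let $D_a(w)$ be the subword formed by those $w_i$ with $w_{i-1}=a\neq w_i$, and colour $w\in[m]^n$ by
\[
 \big(\psi_a(D_a(w))\big)_{a\in[m]} .
\]
Let $\ell$ be a $q$--fold line and let $a$ be the letter preceding its first star. Form $D_a(\ell)$ by the same rule, treating $\st$ as a further letter. This keeps the first star of $\ell$ and at most one star of each active interval, so $D_a(\ell)$ has between $1$ and $q$ stars. For $x\neq a$, the letter $a$ occupies the same positions in $\ell[x]$ as in $\ell$, and hence $D_a(\ell[x])=D_a(\ell)[x]$. These $m-1$ words are not monochromatic under $\psi_a$. So $\ell$ is not monochromatic, and $q<\mI(m,r^m)$.

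For the last inequality, let $k=\lfloor m/2\rfloor$ and $1\leq q<\mA(k,r)$, and choose a colouring $\psi$ of the finite words over $[k]$ as above. Split $[m]$ into two parts of size at least $k$, and let $\pi\colon[m]\to[k]$ be surjective on each part. Let $D(w)$ list the letters $\pi(w_i)$ for those $i$ such that $w_{i-1}$ and $w_i$ lie in different parts. Colour $w$ by $\psi(D(w))$.

Given a $q$--fold line $\ell$, let $B$ be the part that does not contain the letter preceding the first star. Form $D(\ell)$ by treating $\st$ as a member of $B$ with $\pi(\st)=\st$. Again $D(\ell)$ has between $1$ and $q$ stars, and $D(\ell[x])=D(\ell)[\pi(x)]$ for all $x\in B$. Since $\pi(B)=[k]$, the line $\ell$ is not monochromatic, and $q<\mI(m,r)$.
\end{proof}

\subsection{A lower bound on $\mA(k,r)$}

We combine Behrend's construction~\cite{Be46} with the digit colouring by which Mouhib~\cite[Proposition~2]{Mo26b} showed that $\mA(k,r)\geq r^{k-1}$.

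\begin{lemma}\label{lem:lower}
There is an absolute $c>0$ such that $\mA(k,r)\geq2^{c\lfloor(k-1)/2\rfloor(\log r)^2}$ for all $k\geq3$ and $r\geq2$.
\end{lemma}

\begin{proof}
By Behrend's theorem, $\{1,\dots,\lfloor M/2\rfloor\}$ has a subset of size $M2^{-O(\sqrt{\log M})}$ without three-term progressions. Viewed in $\ZZ_M$, it contains no $x,x+d,x+2d$ with $d\neq0$, and $2^{O(\sqrt{\log M})}$ random translates of it cover $\ZZ_M$ with positive probability. Consequently, for some $M\geq2^{c(\log r)^2}$, there is a map $g\colon\ZZ_M\to\ZZ_r$ that is not constant on any such progression. (For bounded $r$, take $M=2$ and $g$ injective.)

Let $t=\lfloor(k-1)/2\rfloor$. For $j\in[t]$ and $w\in[k]^n$, let $s_j(w)$ be the number of occurrences of the letter $2j-1$ plus twice the number of occurrences of the letter $2j$. Define
\[
 \psi(w)=\sum_{j=1}^t g\big(\lfloor s_j(w)/M^{j-1}\rfloor \bmod M\big)\in\ZZ_r .
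\]
Suppose that $\ell$ has $d<M^t$ active coordinates, and write $d=M^{j-1}d'$ with $j\in[t]$ and $M\nmid d'$. On the points $\ell[k]$, $\ell[2j-1]$ and $\ell[2j]$, the function $s_j$ takes values $s$, $s+d$ and $s+2d$, while every other $s_i$ is constant. So only the $j$th summand can vary. It evaluates $g$ on a progression with difference $d'\neq0$ in $\ZZ_M$, so $\ell$ is not monochromatic. Thus $\mA(k,r)\geq M^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(i)]
For $m\geq6$, apply Lemma~\ref{lem:lower} with $k=\lfloor m/2\rfloor$ and the last inequality of Proposition~\ref{prop:sandwich}, noting that $\lfloor(k-1)/2\rfloor\geq m/9$.

Now let $m\in\{4,5\}$. If $r\geq32$, then $\rho=\lfloor r^{1/5}\rfloor$ is at least $\max(2,r^{1/10})$, and
\[
 \mI(m,r)\geq\mI(m,\rho^m)\geq\mA(m-1,\rho)\geq2^{c(\log r)^2/100}.
\]
If $r<32$, then $\mI(m,r)\geq\mA(2,r)\geq2$, as we see by colouring according to the parity of the number of $1$s. Decreasing $c$ covers all cases.
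\end{proof}

\subsection{Upper bounds on $\mA(3,r)$ and $\mA(4,r)$}

The dimension is unrestricted in the definition of $\mA$, so Ramsey's theorem lets us treat one letter as a blank at no cost. A similar device appears in the work of Leader, Russell and Walters on block sets~\cite{LRW12}. Write $\ell[\varnothing]$ for the word obtained by deleting the stars of $\ell$.

\begin{lemma}\label{lem:blank}
Suppose that for every $r$--colouring $\psi$ of the words over $[k-1]$ of length at most $n$ there is a line $\ell$ over $[k-1]$, of length at most $n$ and with at most $q$ stars, such that $\ell[1],\dots,\ell[k-1]$ and $\ell[\varnothing]$ have the same colour. Then $\mA(k,r)\leq q$.
\end{lemma}

\begin{proof}
Let $\chi$ be an $r$--colouring of $[k]^N$ with $N$ large. Each word $u$ over $[k-1]$ of length $j\leq n$ defines a colouring of the $j$--subsets of $[N]$: write $u$ on the subset, write $k$ elsewhere and apply $\chi$. By Ramsey's theorem, some $n$--set $T$ is homogeneous for all these colourings. Let $\psi(u)$ be the colour that $u$ receives on $T$, and take $\ell$ as in the hypothesis. Writing $\ell$ on an initial segment of $T$ and $k$ elsewhere gives a monochromatic line with at most $q$ active coordinates.
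\end{proof}

\begin{theorem}[{Jaber, Liu, Lovett, Ostuni and Sawhney~\cite[Theorem~1.1]{JLLOS}}]\label{thm:corners}
There is a constant $c>0$ with the following property. If $G$ is a finite abelian group and $S\subseteq G^2$ contains no triple $(x,y),(x+d,y),(x,y+d)$ with $d\neq0$, then $|S|\leq|G|^2\exp(-c(\log|G|)^{1/600})$.
\end{theorem}

By a \emph{corner} we mean such a triple in $\ZZ^2$ with $d>0$. The following consequence is standard.

\begin{corollary}\label{cor:corners}
For $0<\delta\leq1/2$ there is an integer $n(\delta)\leq2^{O((\log(1/\delta))^{600})}$ such that every subset of $[n(\delta)]^2$ of density at least $\delta$ contains a corner.
\end{corollary}

\begin{proof}
Let $S\subseteq[n]^2$ have density at least $\delta$. By averaging over $P\in[2n]^2$, some set $S'=S\cap(P-S)$ has size at least $\delta^2n^2/4$. For a suitable $n$ of the stated size, Theorem~\ref{thm:corners} with $G=\ZZ_{2n}$ gives $(x,y),(x',y),(x,y')\in S'$ with $x'-x\equiv y'-y\not\equiv0\pmod{2n}$. These differences are less than $n$ in absolute value, so they are equal. If they are negative, we apply the symmetry $Q\mapsto P-Q$ of $S'$.
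\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(ii)]
Let $n=n(1/r)$ and let $\psi$ be an $r$--colouring of the words over $\{1,2\}$ of length at most $2n$. Colour $(x,y)\in[n]^2$ by $\psi(1^x2^y)$. A largest colour class contains a corner $(x,y),(x+d,y),(x,y+d)$. For $\ell=1^x\st^d2^y$ we have
\[
 \ell[\varnothing]=1^x2^y,\qquad\ell[1]=1^{x+d}2^y,\qquad\ell[2]=1^x2^{y+d},
\]
and these words have the same colour. Proposition~\ref{prop:sandwich} and Lemma~\ref{lem:blank} now give $\mI(4,r)\leq\mA(3,r)\leq n(1/r)$.
\end{proof}

For five letters we repeat the iteration of Lemma~\ref{lem:ladder} with corners in place of pairs. This parallels the treatment of three-dimensional corners in~\cite[Corollary~1.2]{JLLOS}.

\begin{proof}[Proof of Theorem~\ref{thm:large}(iii)]
Set $\delta_0=1/r$ and, for $1\leq i\leq r$,
\[
 n_i=n(\delta_{i-1}/2)\qquad\text{and}\qquad\delta_i=\delta_{i-1}/(2rn_i^3).
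\]
The numbers $u_i=\log(1/\delta_i)\geq\log r$ satisfy $u_i=O(u_{i-1}^{600})$, so $u_r\leq2^{2^{O(r)}}$. Therefore
\[
 q=n_1+\dots+n_r\leq r2^{u_r}\leq2^{2^{2^{O(r)}}}.
\]

Let $\psi$ be an $r$--colouring of the words over $[3]$ of length at most $2q$. For a tuple $\omega$ of pairs $(x,y)$, let $t(\omega)$ now denote the concatenation of the words $1^x2^y$. For $i=0,\dots,r$ we construct words $\lambda_1,\dots,\lambda_i$, colours $c_0,\dots,c_i$ and a set $S_i\subseteq\prod_{i<j\leq r}[n_j]^2$ of density at least $\delta_i$ such that~\eqref{eq:inv} holds with $\alpha=3$ for all $0\leq h\leq i$, all $\gamma_{h+1},\dots,\gamma_i\in\{1,2,\varnothing\}$ and all $\omega\in S_i$. As before, $S_0$ is a largest colour class.

Suppose that $S_i$ is given and $i<r$. For at least a $\delta_i/2$ proportion of the tuples $\omega$, the section $\{P\in[n_{i+1}]^2:(P,\omega)\in S_i\}$ has density at least $\delta_i/2$ and so contains a corner. There are at most $n_{i+1}^3$ corners in $[n_{i+1}]^2$. One of them, say $(x,y),(x+d,y),(x,y+d)$, therefore lies in the sections of a set $S$ of tuples of density at least $\delta_i/(2n_{i+1}^3)$. Put $\lambda_{i+1}=1^x\st^d2^y$. Then~\eqref{eq:inv} holds at stage $i+1$ for $h\leq i$ and $\omega\in S$. We complete the step by taking $S_{i+1}$ to be a largest subset of $S$ on which $\psi(\lambda_1[3]\cdots\lambda_{i+1}[3]\,t(\omega))$ takes a single value $c_{i+1}$.

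At stage $r$, the set $S_r$ contains the empty tuple and $c_h=c_j$ for some $0\leq h<j\leq r$. Let
\[
 \ell=\lambda_1[3]\cdots\lambda_h[3]\;\lambda_{h+1}\cdots\lambda_j\;\lambda_{j+1}[\varnothing]\cdots\lambda_r[\varnothing].
\]
It has length at most $2q$ and at most $q$ stars. The words $\ell[1]$, $\ell[2]$ and $\ell[\varnothing]$ have colour $c_h$, and $\ell[3]$ has colour $c_j$. Hence $\mI(5,r)\leq\mA(4,r)\leq q$ by Proposition~\ref{prop:sandwich} and Lemma~\ref{lem:blank}.
\end{proof}

\section{Remarks and Open Questions}\label{sec:remarks}

\subsection{The dimension}

The bound in Theorem~\ref{thm:main} is one exponential higher than the best known bound on $\HJ(3,r)$, where the line is not restricted at all. The loss occurs in Proposition~\ref{prop:system}, because the ladder $\Gamma$ has to work for every possible choice of $\Lambda$.

\begin{question}
For even $r$, does a doubly exponential dimension force a monochromatic $(r-1)$--fold line in every $r$--colouring of $[3]^n$?
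\end{question}

\subsection{Symmetric colourings}

The proof of Theorem~\ref{thm:large}(ii) identifies $\mA(3,r)$ exactly. It is the least $q$ such that every $r$--colouring of $\ZZ^2$ has a monochromatic corner with $d\leq q$. One inequality follows from compactness and Lemma~\ref{lem:blank}, and the other from colouring words by their numbers of $1$s and $2$s. In the notation of~\cite{Mo26b}, this says that $\kappa_{\mathrm{all}}(3,r)=\kappa_{\mathrm{sym}}(3,r)$ for all $r$. That paper notes a quasipolynomial bound for colourings invariant under permuting the coordinates, while its general bound for arbitrary colourings is doubly exponential.

\subsection{Comparison with Shelah's bound}

Theorem~\ref{thm:large}(ii) lies far below the known upper bounds on $\HJ(3,r)$. It does not prove that $\mI(4,r)<\HJ(3,r)$, since the best known lower bound on $\HJ(3,r)$ is only $2^{\Omega((\log r)^2)}$. It does show that if Shelah's bound is sharp for four letters, even up to a polynomial, then $\HJ(3,r)$ is quasipolynomial. For five letters a large gap remains.

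\begin{question}
Is $\mI(5,r)\leq2^{(\log r)^{O(1)}}$ as $r\to\infty$?
\end{question}

By Proposition~\ref{prop:sandwich}, this is equivalent to the same question for $\mA(4,r)$.

\end{document}
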